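# A maximum principle for the cumulants of the quartic matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurau and Krajewski proved that the cumulants of the quartic complex matrix model are analytic in a cardioid, are Borel summable uniformly in the matrix size, and have a topological expansion with a controlled remainder. We give a short proof, with stronger bounds. The parabolic maximum principle shows that normalized expectations for the complex intermediate-field weight are bounded by a supremum norm, as they would be for a probability measure. The rest is integration by parts and Cauchy's estimate.

## 1. Introduction

### The model

For $\lambda>0$ and complex $N\times N$ matrices $M,J$, let
$$
\mathcal Z=\frac{\int e^{-S(M)+\sqrt N\operatorname{Tr}(JM^\dagger+MJ^\dagger)}\,dM}{\int e^{-S(M)}\,dM},
\qquad S(M)=\operatorname{Tr}MM^\dagger+\frac{\lambda}{2N}\operatorname{Tr}(MM^\dagger)^2 .
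$$
Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$, and let $\|\cdot\|$ be the operator norm. For a partition $\pi$ of $k\ge1$ with $|\pi|$ parts, put $\operatorname{tr}_\pi H=\prod_i\operatorname{tr}H^{\pi_i}$. By unitary invariance, the Taylor series of $\log\mathcal Z$ has the form
$$
N^{-2}\log\mathcal Z=\sum_\pi\kappa_\pi(\lambda,N)\operatorname{tr}_\pi(JJ^\dagger).
$$
The coefficient $\kappa_\pi$ is unique when $N\ge k$. The *scalar cumulants* of [GK] are $K_\pi=N^{2-|\pi|}\kappa_\pi$. The cumulants of the matrix entries are fixed linear combinations of the $K_\pi$.

A *ciliated map* is a connected ribbon graph with at least one cilium (unpaired half-edge), and at most one at each vertex. It is *rooted* if one cilium is distinguished. A *corner* is the gap between consecutive half-edges at a vertex, cilia included.

Throughout, $G$ ranges over rooted ciliated maps. Let $e(G)$, $k(G)$ and $g(G)$ be its number of edges, number of cilia and genus. The distribution of the cilia among the faces defines a partition $\pi(G)$ of $k(G)$. Put
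$$
w(G)=(-\lambda)^{e(G)}N^{-2g(G)},\qquad
\kappa_{\pi,j}(\lambda)=\frac1k\sum_{\pi(G)=\pi,\ g(G)=j}(-\lambda)^{e(G)} .
$$
An unrooted map has $k/|\mathrm{Aut}|$ rootings. So our sums $\frac1k\sum_G$ are the sums weighted by $1/|\mathrm{Aut}|$ in [GK].

For $\lambda$ in the cut plane $\Lambda=\mathbb C\setminus(-\infty,0]$, put
$$
c=\cos\frac{\arg\lambda}{2},\qquad L=\max\Big(1,\frac{4|\lambda|}{c^2}\Big).
$$
Finally, let $b_k=\binom{3k-1}{k}\le(3k)^k/k!\le3^kk!$.

**Theorem.** *Let $\pi$ be a partition of $k$, let $N\ge k$, and let $\lambda\in\Lambda$.*

**(a) Analyticity.** *The function $\log\mathcal Z$ continues analytically to the region $\lambda\in\Lambda$, $\|JJ^\dagger\|<c^3/(8|\lambda|)$. There $|\log\mathcal Z|\le2N^2\|JJ^\dagger\|/c$. Each $\kappa_\pi$ is analytic on $\Lambda$.*

**(b) Perturbative expansion.** *For every $n\ge0$,*
$$
\Big|\kappa_\pi-\frac1k\sum_{\pi(G)=\pi,\ e(G)<n}w(G)\Big|\le b_k\Big(\frac{4L}{c}\Big)^k\,n!\,\Big(\frac{7|\lambda|}{c}\Big)^n .
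$$

**(c) Borel summability.** *In every disc $\operatorname{Re}(1/\lambda)>1/\varrho$, with $\varrho>0$, the function $\kappa_\pi$ is Borel summable uniformly in $N$.*

**(d) Topological expansion.** *The series $\kappa_{\pi,j}$ converge for $|\lambda|<1/12$. If $y=12|\lambda|/c<1$, then for every $g\ge0$,*
$$
\Big|\kappa_\pi-\sum_{j=0}^gN^{-2j}\kappa_{\pi,j}\Big|\le\frac{C_g\,b_k}{N^{2g+2}}\Big(\frac{8L}{c}\Big)^k\frac{y^{2g+2}}{(1-y)^{k+5g/2}},
$$
*where $C_g$ depends only on $g$.*

**(e) Extension.** *Each $\kappa_{\pi,j}$ continues analytically to $\Lambda$. The remainder in (d) is $O(N^{-2g-2})$, uniformly on compact subsets of $\Lambda$.*

The remainders in (b) and (d) are given explicitly by the absolutely convergent sums (12).

### Previous results

Rivasseau [R1] introduced the loop vertex expansion (LVE) to prove Borel summability uniformly in $N$. Building on it and on [G], Gurau and Krajewski proved analyticity, a perturbative remainder bound and Borel summability in $\mathcal C=\{4|\lambda|<c^2\}$. They proved the topological expansion in $\widetilde{\mathcal C}=\{12|\lambda|<c^2\}$. See [GK, Theorems 4, 5, 7 and Corollary 1], where the bounds are stated for $N$ large enough.

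Our bounds imply theirs, because $L=1$ on $\mathcal C$:

* Their bound for the remainder in (b) is at least $(16/c)^kk!\,n!\,(8|\lambda|/c^2)^n$.
* Their bound for (d) is ours with $y$ replaced by $12|\lambda|/c^2$, with $5g/2$ replaced by $4g$, and with $b_k$ replaced by $k!(4g+k+1)!\ge b_k/2$.

Sazonov [Sa] used a variational LVE to continue the free energy to $|\arg\lambda|<3\pi/2$. By that method, Rivasseau [R3] obtains analyticity and Borel summability of the cumulants for $|\arg\lambda|<\pi-\varepsilon$. Higher-degree interactions are treated in [R2]. All these works use the forest formula, and they treat scalar cumulants by Weingarten calculus. For the free energy of the Hermitian quartic model, Riemann–Hilbert methods give topological expansions at complex coupling [BGM].

### What is new

The main contribution is the proof, and in particular Lemma 1. That lemma excludes zeros of the partition function and bounds all normalized expectations before anything is expanded.

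As a result, the proof needs no replicas, forest formula, interpolated covariances, enumeration of LVE graphs, Hepp sectors, Weingarten functions or cycle inequalities. Large couplings need no separate argument. To my knowledge, the larger domain in (d) and statement (e) are also new.

The identities of [GK] that are phrased in terms of LVE amplitudes play no role in the proof. For completeness, the appendix recovers them too.

### Quoted results

Besides textbook analysis, we use two classical theorems. Both are used for the same purposes in [GK].

* **Nevanlinna–Sokal [So]**, for (c). Suppose $f$ is analytic in $\operatorname{Re}(1/\lambda)>1/\varrho$ and satisfies $|f-\sum_{j<n}a_j\lambda^j|\le C\sigma^nn!|\lambda|^n$ there for all $n$. Then $B(s)=\sum a_js^j/j!$ converges near $0$ and continues analytically along $[0,\infty)$. In the disc, $f=\lambda^{-1}\int_0^\infty e^{-s/\lambda}B(s)\,ds$. Uniformity in $N$ means that $\varrho,C,\sigma$ do not depend on $N$.
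* **Bender–Canfield [BC]**, for (d). The number $m_j(n)$ of ordinary rooted maps of genus $j$ with $n$ edges satisfies $m_j(n)\sim t_j\,n^{5(j-1)/2}12^n$, with $t_j>0$. These are our maps with exactly one cilium.

## 2. The maximum principle

Let $(E_\alpha)$ be a basis of the Hermitian matrices with $\operatorname{Tr}E_\alpha E_{\alpha'}=\delta_{\alpha\alpha'}$. Let $A=\sum a_\alpha E_\alpha$, where the $a_\alpha$ are independent centred Gaussians of variance $1/N$. For any complex matrix $H$, define
$$
R=(1-\mathrm i\sqrt\lambda A)^{-1},\qquad
\rho=(\det R)^Ne^{N\operatorname{Tr}RH},\qquad
Z(H)=\mathbb E\rho,\qquad
\langle F\rangle=\frac{\mathbb E[F(R)\rho]}{Z(H)} .
$$
For $\lambda>0$, insert
$$
e^{-\frac\lambda{2N}\operatorname{Tr}(MM^\dagger)^2}=\mathbb E\,e^{\mathrm i\sqrt\lambda\operatorname{Tr}M^\dagger AM}
$$
into $\mathcal Z$ and do the Gaussian integral over $M$. This gives the usual intermediate-field representation
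$$
\mathcal Z=Z(JJ^\dagger)/Z(0).\tag{1}
$$

For a matrix $W$, write $\operatorname{Re}W=(W+W^\dagger)/2$. If $\operatorname{Re}W\ge a>0$, then
$$
\|W^{-1}\|\le1/a,\qquad\operatorname{Re}W^{-1}=W^{-1}(\operatorname{Re}W)(W^{-1})^\dagger\ge0.\tag{2}
$$
Put $\omega=e^{\mathrm i\arg\lambda/2}$. Then $R=(\omega W)^{-1}$ with $W=\bar\omega-\mathrm i\sqrt{|\lambda|}A$, and $\operatorname{Re}W=c$. Hence $\|R\|\le1/c$, and $Z$ is holomorphic in $(\lambda,H)$ for $\lambda\in\Lambda$.

The difficulty is that $\rho$ is complex, so the denominator in $\langle F\rangle$ could be small or zero.

**Lemma 1.** *Suppose that $r>0$ and*
$$
\frac1r+|\lambda|\,r^2\|H\|<c.\tag{3}
$$
*Then $Z(H)\ne0$, and every polynomial $F$ in the matrix entries satisfies*
$$
|\langle F\rangle|\le\sup_{\|X\|\le r}|F(X)|.
$$

*Proof.* We turn on the Gaussian average gradually. The auxiliary constants below may depend on $N,\lambda,H,r,F$. None of them enters the conclusion.

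**Step 1: the flow.** Regard $R=(\omega W)^{-1}$, $\rho$ and $F=F(R)$ as holomorphic functions of a matrix $W$ with $\operatorname{Re}W>0$. On the set $\Omega=\{\operatorname{Re}W\ge1/r\}$ we have $\|R\|\le r$.

Let $\partial_\alpha$ be the derivative in the direction $\mathrm iE_\alpha$, and put
$$
\Delta=\frac1{2N}\sum_\alpha\partial_\alpha^2,\qquad P_tf(W)=\mathbb Ef(W-\mathrm i\sqrt tA).
$$
Thus $P_t$ is the heat semigroup of $\Delta$. Since $\partial_\alpha R=-\mathrm i\omega RE_\alpha R$, we have
$$
\partial_\alpha\rho=-\mathrm iN\operatorname{Tr}(UE_\alpha)\,\rho,\qquad U=W^{-1}+\omega RHR.\tag{4}
$$
By (2), $\operatorname{Re}U\ge-r^2\|H\|$ on $\Omega$.

Because $U$ is bounded on $\Omega$, (4) gives $|\rho(W-\mathrm i\sqrt tA)/\rho(W)|\le e^{C\|A\|}$ for $W\in\Omega$ and $t\le|\lambda|$. Also $\partial_tP_t(F\rho)=P_t\Delta(F\rho)$, and $\Delta(F\rho)/\rho$ is again a polynomial in the entries of $R$. Therefore
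$$
P_t(F\rho)/\rho\ \text{ and its $t$-derivative are bounded on }[0,|\lambda|]\times\Omega.\tag{5}
$$

Wherever $P_t\rho\ne0$, put $F_t=P_t(F\rho)/P_t\rho$. Define $U_t$ in the same way, entry by entry. The numerator and denominator of $F_t$ both solve the heat equation, so
$$
\partial_tF_t=\Delta F_t+\frac1N\sum_\alpha\frac{\partial_\alpha P_t\rho}{P_t\rho}\,\partial_\alpha F_t=\Delta F_t+dF_t[U_t].\tag{6}
$$
Here $df[X]=\frac d{ds}f(W+sX)|_{s=0}$ with $s$ real. The second equality uses (4) and the holomorphy of $F_t$. So the real operator
$$
\mathcal Lf=\partial_tf-df[U_t]-\Delta f
$$
annihilates $\operatorname{Re}F_t$.

Put $\beta=(c-1/r)/|\lambda|$. By (3), $\beta>r^2\|H\|$. Put also $\mu=\sup_\Omega|\Delta\rho/\rho|$ and
$$
D_T=\{(t,W):\ 0\le t\le T,\ \operatorname{Re}W\ge1/r+\beta t\}.
$$
Call $T\in[0,|\lambda|]$ *good* if
$$
|P_t\rho/\rho|\ge\tfrac12e^{-\mu|\lambda|}\quad\text{and}\quad\operatorname{Re}U_t\ge-\beta\qquad\text{on }D_T.\tag{7}
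$$
The time $T=0$ is good.

**Step 2: if $T$ is good, then $\operatorname{Re}F_t\le\sup_\Omega\operatorname{Re}F$ on $D_T$.** By (5) and (7), $F_t$ and $U_t$ are bounded on $D_T$. For large $K$, the function $\phi=Kt+(1+\operatorname{Tr}WW^\dagger)^{1/2}$ therefore satisfies $\mathcal L\phi>0$ there.

For $\varepsilon>0$, the function $\psi=\operatorname{Re}F_t-\varepsilon\phi$ attains its maximum over $D_T$ at some point $(t,W)$. Suppose that $t>0$.

* The lines $(t,W+\mathrm isE_\alpha)$, $s\in\mathbb R$, lie in $D_T$. So $\Delta\psi\le0$ at this point.
* By (7), the segment $(t-s,W+sU_t(W))$, $0\le s\le t$, lies in $D_T$. So $\partial_t\psi-d\psi[U_t]\ge0$ at this point.

Hence $\mathcal L\psi\ge0$, which contradicts $\mathcal L\psi=-\varepsilon\mathcal L\phi<0$. So $t=0$, and letting $\varepsilon\to0$ proves the claim. Multiplying $F$ by phases also gives $|F_t|\le\sup_\Omega|F|$ on $D_T$.

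**Step 3: $T=|\lambda|$ is good.** Let $T$ be good. Step 2 with $F=\Delta\rho/\rho$ gives $|\partial_tP_t\rho|\le\mu|P_t\rho|$ on $D_T$, and we integrate this from time $0$ at fixed $W$. We also apply Step 2 to $F=-\xi^\dagger U\xi$ for each unit vector $\xi$. The results are
$$
|P_t\rho/\rho|\ge e^{-\mu|\lambda|},\qquad\operatorname{Re}U_t\ge-r^2\|H\|\qquad\text{on }D_T.
$$
These improve (7) by margins independent of $T$.

A point $(t,W)\in D_{|\lambda|}$ with $t>T$ can be compared with $(T,W)\in D_T$. By (5), there is therefore a $\delta>0$, independent of $T$, such that $\min(T+\delta,|\lambda|)$ is good. Finitely many such steps reach $|\lambda|$.

Finally, the point $(|\lambda|,\bar\omega I)$ lies in $D_{|\lambda|}$. At that point $P_t\rho=Z(H)$ and $F_t=\langle F\rangle$. ∎

## 3. Integration by parts

We now expand $\Psi(H)=\langle\operatorname{tr}RH\rangle$. The method is the classical correspondence between Schwinger–Dyson equations and Tutte's edge-by-edge construction of maps (see, for example, [GM]). The idea of stopping when the genus becomes too large is taken from [GK].

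**Lemma 2.** *For each $G$ there is a product $F_G$ of normalized traces of words in $R$ and $H$, with $k(G)$ letters $H$ and at most $e(G)+k(G)$ letters $R$. For each $g$ there is a set $\mathcal B_g$ of maps of genus $g+1$, with $\mathcal B_\infty=\emptyset$. These can be chosen so that, whenever $Z(H)\ne0$, $n\ge0$ and $0\le g\le\infty$,*
$$
\Psi=\sum_{\substack{e(G)<n\\g(G)\le g}}w(G)\operatorname{tr}_{\pi(G)}H+\sum_{\substack{e(G)=n\\g(G)\le g}}w(G)\langle F_G\rangle+\sum_{\substack{e(G)\le n\\G\in\mathcal B_g}}w(G)\langle F_G\rangle.\tag{8}
$$

*Proof.* Let $u=Ru_0$ and $v_1,\dots,v_p$ be words, and put $Q=\prod_j\operatorname{tr}v_j$. Write $u=u_0+\mathrm i\sqrt\lambda Au$ and use $\mathbb E[a_\alpha f]=N^{-1}\mathbb E[\partial f/\partial a_\alpha]$. The derivatives are
$$
\frac{\partial R}{\partial a_\alpha}=\mathrm i\sqrt\lambda\,RE_\alpha R,\qquad
\frac{\partial\rho}{\partial a_\alpha}=\mathrm i\sqrt\lambda\,N\operatorname{Tr}\big((R+RHR)E_\alpha\big)\rho .
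$$
To sum over $\alpha$, use
$$
\sum_\alpha\operatorname{Tr}(E_\alpha X)\operatorname{Tr}(E_\alpha Y)=\operatorname{Tr}XY,\qquad
\sum_\alpha\operatorname{Tr}(E_\alpha XE_\alpha Y)=\operatorname{Tr}X\operatorname{Tr}Y .
$$
We obtain
$$
\begin{aligned}
\langle Q\operatorname{tr}u\rangle={}&\langle Q\operatorname{tr}u_0\rangle
-\lambda\Big\langle Q\Big[\operatorname{tr}(Ru)+\operatorname{tr}(RHRu)+\sum_{u=u'Ru''}\operatorname{tr}(u'R)\operatorname{tr}(Ru'')\Big]\Big\rangle\\
&-\frac\lambda{N^2}\sum_j\sum_{v_j=v'Rv''}\Big\langle\operatorname{tr}(uRv''v'R)\prod_{l\ne j}\operatorname{tr}v_l\Big\rangle .
\end{aligned}\tag{9}
$$

A *state* is a rooted ciliated map whose corners are marked open or closed. Read a word around each face, writing $H$ for a cilium, $R$ for an open corner and $1$ for a closed corner. The *monomial* of the state is the product of the normalized traces of these words. The initial state has one vertex, one cilium and one open corner. Its monomial is $\operatorname{tr}RH$.

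In each state that has an open corner, choose one once and for all, and apply (9) to its letter $R$. The terms of (9) correspond bijectively to the following moves.

* **Close** the chosen corner.
* **Add an edge** starting in that corner, leaving a closed corner before it and an open corner after it. The other end goes to a new vertex without a cilium, to a new vertex with a cilium, or into any open corner, including the one just made. All corners created at that end are open.

An edge contributes a factor $-\lambda$. It contributes an extra $N^{-2}$ exactly when it joins two different faces. By Euler's formula, this is exactly when it raises the genus by one. So a sequence of moves that builds $G$ has weight $w(G)$. Each new edge and each new cilium adds one open corner.

Every $G$, with all corners closed, is reached by exactly one sequence of moves. Indeed, a rooted map has no nontrivial automorphism, and $G$ dictates each move. If the chosen corner contains no further half-edge of $G$, we must close it. Otherwise we must add the edge of the first such half-edge, together with its other endpoint and that vertex's cilium, if they are new. Closed corners never contain missing half-edges, so these moves are legal. They exhaust $G$ because $G$ is connected.

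Let $F_G$ be the monomial just after the last edge of $G$ is added, or the initial monomial if $e(G)=0$. Sequences ending with an edge move correspond bijectively to maps with at least one edge, by closing the remaining corners. Let $\mathcal B_g$ consist of the maps whose last edge raises the genus from $g$ to $g+1$.

Now iterate (9). Stop as soon as there are $n$ edges, or the genus is $g+1$, or all corners are closed. This finite process gives (8). ∎

We need two elementary counts:
$$
\sum_{e(G)=n,\ g(G)=j}x^{k(G)}\le m_j(n)\,x(1+2x)^n\quad(x>0),\qquad\quad\sum_jm_j(n)\le3^nn!.\tag{10}
$$

For the first, start from a map whose only cilium is the root. Adding the other cilia contributes $\prod_v(1+x\deg v)$, over the non-root vertices. There are at most $n$ of these, with total degree at most $2n$. By the arithmetic–geometric mean inequality, the product is at most $(1+2x)^n$.

For the second, let $n\ge1$. Label the $2n$ half-edges so that the one following the root has label $1$. Each rooted map gives $(2n-1)!$ distinct pairs consisting of a permutation and a perfect matching, and each pair determines the map. So there are at most $2n(2n-1)!!\le3^nn!$ rooted maps.

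## 4. Extracting a coefficient

The next lemma replaces Weingarten calculus.

**Lemma 3.** *Let $\pi$ be a partition of $k\le N$. There is a linear functional $[\pi]$ on holomorphic germs at $H=0$, depending only on their Taylor term of degree $k$, such that $[\pi]\operatorname{tr}_{\pi'}=\delta_{\pi\pi'}$. If $f$ is holomorphic near the ball $\|H\|\le h$, then*
$$
|[\pi]f|\le b_k\,h^{-k}\sup_{\|H\|\le h}|f(H)|.
$$

*Proof.* Take a permutation $\sigma$ of cycle type $\pi$, and put $d=\lfloor N/k\rfloor\ge N/(2k)$. Consider the $k\times k$ matrix with entries $\zeta_i$ in the positions $(i,\sigma(i))$ and zeros elsewhere. Let $H_\zeta$ be the direct sum of $d$ copies of it, padded with zeros. Then $\|H_\zeta\|=\max_i|\zeta_i|$.

Up to monomials divisible by some $\zeta_i^2$,
$$
\operatorname{Tr}H_\zeta^j=dj\sum_{\gamma\text{ a $j$-cycle of }\sigma}\ \prod_{i\in\gamma}\zeta_i .
$$
So the coefficient of $\zeta_1\cdots\zeta_k$ in $\operatorname{tr}_{\pi'}H_\zeta$ is $\delta_{\pi\pi'}(d/N)^{|\pi|}z_\pi$. Here $z_\pi=\prod_jj^{n_j}n_j!$, where $n_j$ is the number of parts equal to $j$.

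Define $[\pi]f$ as $(N/d)^{|\pi|}/z_\pi$ times the coefficient of $\zeta_1\cdots\zeta_k$ in $f(H_\zeta)$. Cauchy's estimate bounds that coefficient by $h^{-k}\sup|f|$. There are $k!/z_\pi$ permutations of type $\pi$, so
$$
\frac{(N/d)^{|\pi|}}{z_\pi}\le\frac1{k!}\sum_{\tau\in S_k}(2k)^{\#\text{cycles}(\tau)}=\frac{2k(2k+1)\cdots(3k-1)}{k!}=b_k.\qquad∎
$$

## 5. Proof of the Theorem

**Part (a).** With $r=2/c$, condition (3) reads $\|H\|<c^3/(8|\lambda|)$. On this ball, Lemma 1 gives $Z(H)\ne0$ and $|\Psi(H)|\le2\|H\|/c$. Hence
$$
N^{-2}\log\frac{Z(H)}{Z(0)}=\int_0^1\Psi(sH)\,\frac{ds}s
$$
is holomorphic in $(\lambda,H)$ and obeys the same bound. By (1), this is the required continuation.

Its Taylor term of degree $k$ is invariant under unitary conjugation, so it is a linear combination of the $\operatorname{tr}_\pi H$. The coefficients are $\kappa_\pi=\frac1k[\pi]\Psi$, and they are analytic on $\Lambda$.

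**An estimate for both remainders.** For $0<x<1$, take
$$
r=\frac{1+x}c,\qquad h=\frac x{Lr},\qquad q=(1+x)(1+2x)\frac{|\lambda|}c .
$$
Condition (3) holds for $\|H\|\le h$, because
$$
|\lambda|r^2h\le\frac{cx(1+x)}4<\frac{cx}{1+x}=c-\frac1r .
$$
Since $|\operatorname{tr}X|\le\|X\|$ and $r\ge1$, Lemma 1 gives $|\langle F_G\rangle|\le r^{e(G)}x^{k(G)}$ on this ball. By Lemma 3 and (10),
$$
\sum_{e(G)=n,\ g(G)=j}\big|w(G)\,[\pi]\langle F_G\rangle\big|\le b_k\,x\,h^{-k}\,N^{-2j}\,m_j(n)\,q^n.\tag{11}
$$

We now apply $\frac1k[\pi]$ to (8). We will see that the remainders in (b) and (d) are, respectively,
$$
\frac1k\sum_{e(G)=n}w(G)\,[\pi]\langle F_G\rangle
\qquad\text{and}\qquad
\frac1k\sum_{G\in\mathcal B_g}w(G)\,[\pi]\langle F_G\rangle.\tag{12}
$$

**Part (b).** The first formula in (12) comes from (8) with $g=\infty$. Take $x=1/3$, so that $h^{-1}=4L/c$ and $3q<7|\lambda|/c$. Sum (11) over $j$ and use $\sum_jm_j(n)\le3^nn!$.

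**Part (c).** On the disc $\operatorname{Re}(1/\lambda)>1/\varrho$ we have $c\ge2^{-1/2}$ and $L\le\max(1,8\varrho)$. So (b) is the hypothesis of the Nevanlinna–Sokal theorem, with constants independent of $N$.

**Part (d).** By (10) with small $x$, and by [BC], the series $\kappa_{\pi,j}$ converge for $|\lambda|<1/12$.

Now take $x=(1-y)/7$. Then $(1+x)(1+2x)\le1+\frac12(1-y)$, so
$$
12q\le\min\Big(\frac{3y}2,\frac{1+y}2\Big)<1,\qquad xh^{-k}\le\Big(\frac{8L}c\Big)^k(1-y)^{1-k}.
$$
Let $n\to\infty$ in (8), after applying $\frac1k[\pi]$. By (11) and [BC], the middle sum tends to zero and the last sum converges absolutely. This proves the second formula in (12).

A map of genus $g+1$ has at least $2g+2$ edges, and
$$
\sum_{n\ge2g+2}m_{g+1}(n)\,q^n\le C_g'\sum_{n\ge2g+2}n^{5g/2}(12q)^n\le\frac{C_g\,y^{2g+2}}{(1-y)^{1+5g/2}}.
$$
Inserting this into (11) gives (d). This completes the proof of the Gurau–Krajewski bounds.

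**Part (e).** Let $\chi$ map the unit disc conformally onto $\Lambda$, with $\chi(0)=1/24$. Put $\|f\|_a=\max_{|z|\le a}|f(\chi(z))|$. Fix $a_0>0$ so small that (d) holds uniformly on the image of $|z|\le a_0$.

For $a_0<a<a'<1$, Hadamard's three-circles theorem gives a $\vartheta\in(0,1)$ such that
$$
\|f\|_a\le\|f\|_{a_0}^\vartheta\|f\|_{a'}^{1-\vartheta}.\tag{13}
$$
By (b) with $n=0$, the norms $\|\kappa_\pi(\cdot,N)\|_{a'}$ are bounded in $N$.

Fix $j$ and take $p>j$. Solve the Vandermonde system $\sum_{i=1}^p\gamma_i\,i^{-2l}=\delta_{lj}$, for $0\le l<p$, and put
$$
f_N=N^{2j}\sum_{i=1}^p\gamma_i\,\kappa_\pi(\cdot,iN).
$$
Then $\|f_N-\kappa_{\pi,j}\|_{a_0}=O(N^{2j-2p})$ by (d), while $\|f_N\|_{a'}=O(N^{2j})$. By (13), $\|f_{N+1}-f_N\|_a=O(N^{2j-2p\vartheta})$. This is summable for large $p$, and the limit of $f_N$ continues $\kappa_{\pi,j}$. Since $a$ is arbitrary, $\kappa_{\pi,j}$ continues to all of $\Lambda$.

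Finally, apply (13) to $\kappa_\pi-\sum_{j<p}N^{-2j}\kappa_{\pi,j}$. Its norm $\|\cdot\|_a$ is $O(N^{-2p\vartheta})$. Choosing $p\vartheta\ge g+1$ proves (e). ∎

## Appendix. The LVE identities

Nothing above depends on this appendix. It recovers the particular series of [GK, Theorems 1–4] from the same heat flow. The induction giving the tree formula is due to Brydges and Kennedy [BK], and the addition of loop edges follows [GK].

An *LVE graph* $\Gamma$ is an unrooted ciliated map with vertices labelled $1,\dots,v$, a spanning tree $\mathsf T$, and an ordering of its $l$ other edges. For $\tau\in[0,1]^{\mathsf T}$, let $C_{ij}$ be the minimum of $\tau$ on the tree path from $i$ to $j$, with $C_{ii}=1$. Let $\mathbb E_C$ average over centred Gaussian Hermitian matrices $A_1,\dots,A_v$ whose covariances are $C_{ij}$ times that of $A$.

Let $f_\Gamma$ be the product of normalized face traces, with $H$ at each cilium and $(1-\mathrm i\sqrt\lambda A_i)^{-1}$ at each corner of vertex $i$. The amplitude of [GK] is $N^2\mathcal A_\Gamma$, where
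$$
\mathcal A_\Gamma=\frac{w(\Gamma)}{v!}\int d\tau\int_{1=s_0\ge s_1\ge\dots\ge s_l\ge0}ds\ \Big(\prod_{\text{edges }ij\notin\mathsf T}C_{ij}\Big)\,\mathbb E_{s_lC}f_\Gamma .
$$
Let $p_\Gamma\ge0$ be the same expression with $w(\Gamma)$ and $f_\Gamma$ replaced by $1$. For a tree, $p_\Gamma=1/v!$. There are $2e+k$ corners, so with $x=\|H\|/c$,
$$
|\mathcal A_\Gamma|\le p_\Gamma\,|w(\Gamma)|\,c^{-2e}x^k.\tag{14}
$$

**Proposition.** *For $\lambda\in\mathcal C$ and small $H$,*
$$
N^{-2}\log\big(Z(H)/Z(0)\big)=\sum_{\Gamma\text{ tree}}\mathcal A_\Gamma .
$$
*The remainder after the maps with fewer than $n$ edges is*
$$
\sum_{e(\Gamma)=n}\mathcal A_\Gamma+\sum_{\Gamma\text{ tree},\ e(\Gamma)>n}\mathcal A_\Gamma .
$$
*For $\lambda\in\widetilde{\mathcal C}$, the remainder after genus $g$ is the sum of $\mathcal A_\Gamma$ over the graphs whose last non-tree edge raises the genus from $g$ to $g+1$. All these series converge absolutely.*

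*Proof.* Let $V=N\log\det R+N\operatorname{Tr}RH$ on the convex set $\operatorname{Re}W>0$. For small $z$, write $\log P_te^{zV}=\sum_{v\ge1}z^vV_t^{(v)}/v!$. Then $V_t^{(1)}=P_tV$. For $v\ge2$, the heat equation and Duhamel's formula give
$$
V_t^{(v)}=\sum_{\{I,I'\}}\int_0^tP_{t-s}\Big(\frac1N\sum_\alpha\partial_\alpha V_s^{(|I|)}\,\partial_\alpha V_s^{(|I'|)}\Big)\,ds,
$$
where the sum is over splittings of $\{1,\dots,v\}$ into two nonempty sets. By induction,
$$
V_t^{(v)}(W)=\sum_{\mathsf T\text{ tree on }\{1,\dots,v\}}\int_{[0,t]^{\mathsf T}}ds\ \mathbb E_{C'}\prod_{ij\in\mathsf T}\Big(\frac1N\sum_\alpha\partial_\alpha^{(i)}\partial_\alpha^{(j)}\Big)\prod_iV(W-\mathrm iA_i).
$$
Here $\partial^{(i)}$ acts on the $i$-th factor, $C'_{ii}=t$, and $C'_{ij}$ is $t$ minus the largest time on the path from $i$ to $j$. In the induction step, the edge with the largest time $s$ splits the tree into $I$ and $I'$, and $P_{t-s}$ adds one common Gaussian matrix to all the $A_i$. This also constructs the Gaussian measures.

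Set $t=|\lambda|$, $W=\bar\omega I$ and $s=t(1-\tau)$. Differentiating $V$ sums over the cyclic orders at a vertex, with or without a cilium, and gives a factor $-\mathrm i\omega$ per derivative. So $N^{-2}V_t^{(v)}/v!$, minus its value at $H=0$, is the sum of $\mathcal A_\Gamma$ over trees with $v$ vertices.

There are at most $4^e$ rooted plane trees with $e$ edges. By (14) and the cilium count in (10), the tree series $\sum z^v\mathcal A_\Gamma$ converges absolutely for $|z|\le1$ if $4|\lambda|(1+2x)<c^2$. Since $P_te^{zV}$ is entire in $z$, the exponentiated identity extends to $z=1$. This proves the tree expansion.

Next, the fundamental theorem of calculus in the covariance scale $s_l$ gives
$$
\mathcal A_\Gamma=p_\Gamma\,w(\Gamma)\operatorname{tr}_{\pi(\Gamma)}H+\sum_{\Gamma'}\mathcal A_{\Gamma'},
$$
where $\Gamma'$ runs over the ways to add one last edge between vertices of $\Gamma$. Iterate until there are $n$ edges. This yields a polynomial of degree less than $n$ in $\lambda$, plus the stated remainder, which is $O(\lambda^n)$ as $\lambda\downarrow0$.

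Compare with part (b) for all $n$ and $N$. By uniqueness of asymptotic coefficients, the sum of $p_\Gamma$ at fixed $(e,g,\pi)$ is $1/k$ times the number of rooted ciliated maps with these data. This identifies the polynomial with the sum over maps.

By (10), (14) and [BC], it also shows that $\sum_{g(\Gamma)\le g+1}|\mathcal A_\Gamma|$ converges when $12|\lambda|(1+2x)<c^2$. We may therefore also stop at genus $g+1$ and let $n\to\infty$, as in part (d). ∎

Applying $[\pi]$ gives the corresponding series for the cumulants. For a tree, Lemma 3 and (14) give $|[\pi]\mathcal A_\Gamma|\le b_k|\lambda|^ec^{-2e-k}/v!$. This implies the termwise bound of [GK, Theorem 4], which has $4^k(k!)^2$ in place of $b_k$.
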